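# On Detecting $H$-Induced Minors: Hardness at Seven Vertices and the Threshold for Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$, the $H$-Induced Minor problem asks whether $H$ can be obtained from a given graph by deleting vertices and contracting edges. Polynomial-time algorithms were known for graphs $H$ on at most five vertices and for forests on at most seven. The smallest known NP-complete cases were a graph on 68 vertices and a tree on more than $2^{300}$ vertices. We determine the threshold for forests: the problem is polynomial-time solvable for every forest on at most ten vertices, and NP-complete for a tree on eleven. We also prove NP-completeness for the complement of the 7-cycle, which leaves six as the only undecided order for general graphs. Along the way we obtain polynomial-time algorithms for all double stars, solving a problem of Fiala, Kamiński and Paulusma (2012).

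## 1 Introduction

A graph $H$ is an *induced minor* of $G$ if it arises from $G$ by vertex deletions and edge contractions. Deciding this for a fixed $H$ is the $H$-Induced Minor problem. If edge deletions are allowed too, the problem is polynomial-time solvable for every $H$ [11]. Without them it can be NP-complete, and we ask how small $H$ can be when that happens.

**Known Results.** Fellows, Kratochvíl, Middendorf and Pfeiffer [6] proved NP-completeness for a graph on 68 vertices, and no smaller example was known. Korhonen and Lokshtanov [9] found a hard tree, whose order is estimated in [3] to exceed $2^{300}$. Aboulker, Bonnet, Picavet and Trotignon [1] found a hard subcubic graph on 74 vertices.

On the positive side, Fiala, Kamiński and Paulusma [7] handled subdivided stars, double stars with at most two leaves at one centre, and all but one of the forests on at most seven vertices. Dallard, Dumas, Hilaire and Perez [3] reduced the graphs on at most five vertices to three open cases. Eagling-Vose, Martin, Paulusma and Trotignon [4] settled these four remaining graphs. They also restated the question from [7] about the double star with three leaves at each centre. Nguyen, Scott and Seymour [10] handled disjoint unions of triangles by bounding the number of induced paths. For certain forests in sparse input graphs, see [2].

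**Our Results.** We raise the bound for forests in [4] from seven to ten, which is optimal unless P = NP.

**Theorem 1.** *$H$-Induced Minor is polynomial-time solvable for every forest $H$ on at most ten vertices. It is NP-complete for a tree on eleven vertices.*

Next, we show that the bound of five for general graphs is within one of optimal. We do not decide the graphs on six vertices.

**Theorem 2.** *$\overline{C_7}$-Induced Minor is NP-complete.*

Both reductions produce linearly many vertices. Hence, under the Exponential Time Hypothesis [8], neither problem has a $2^{o(n)}$-time algorithm.

A *branch vertex* has degree at least 3. A *caterpillar* is a tree in which no vertex has three non-leaf neighbours. The *comb* $\mathbb C$ is the caterpillar on ten vertices with four branch vertices.

**Theorem 3.** *Let $H$ be $\mathbb C$ or an induced minor of a caterpillar with at most three branch vertices. Then graphs without $H$ as an induced minor have polynomially many induced paths, and $H$-Induced Minor is polynomial-time solvable.*

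This covers all double stars, as well as the tree $\mathbb H_2$ of [4]. We prove it in Section 3, where the idea of counting induced paths comes from [10]. Sections 4–6 treat the remaining trees, often by simplifying a minimum model until the algorithm of [11] applies, as in [4, 7]. Section 7 assembles the cases, and Section 8 contains the hardness proofs.

## 2 Preliminaries

For $S\subseteq V(G)$, let $N[S]$ consist of $S$ and its neighbours, and let $N(S)=N[S]\setminus S$. Two disjoint sets are *adjacent* if an edge joins them, and *anti-complete* otherwise. We identify paths with their vertex sets.

An *$H$-model* assigns disjoint connected *bags* to the vertices of $H$, such that two bags are adjacent exactly when their vertices are. Its *size* is its number of vertices, and a *minimum* model has least size. We say that $G$ *excludes* $H$ if it has no $H$-model. An *attachment* in a bag $X$ for a bag $Y$ is a vertex of $X$ with a neighbour in $Y$.

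Until Section 8, $H$ is a fixed forest. *Bounded* means at most a constant depending on $H$, and *many* means more than a sufficiently large such constant. To *guess* is to branch over polynomially many options, and a set is *known* if we can guess it. Candidate models are always verified, so we only need to show that some branch succeeds.

A *leg* of a branch vertex $x$ is a component of $H-x$ that is a path joined to $x$ at an end-vertex, its *root*. The *length* of a leg is its number of vertices. We always assume that the bags of a leg are single vertices, as we can replace them by an initial piece of a shortest path from the bag of $x$ to the last bag of the leg.

We write $(\alpha\mid\beta)_d$ for the tree with two branch vertices at distance $d$ whose legs have the lengths listed in $\alpha$ and $\beta$. We omit $d$ if $d=1$. A *$k$-star* is a branch vertex of degree $k+1$ with $k$ leaves, and a 2-star is a *cherry*.

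A vertex is *allowed* in a bag if it lies in no other known bag and has no neighbour in a known bag that must be anti-complete to it. If all bags but one are known, the last can be taken to be a component of the graph induced by its allowed vertices, so we find a model [3, 7]. This solves subdivided stars.

A bag $X$ is *minimal* if no proper subset can replace it. If $|X|\ge2$, the *ends* of a minimal bag $X$ are its vertices that are not cut vertices of $G[X]$. Each end is the only attachment for some neighbouring bag. There are at least two ends, and if there are exactly two, then $X$ is an induced path. If an end is the only attachment for a root and is adjacent to no other bag, we can *shift*: we make it the root and drop the last vertex of the leg.

The next lemma is standard (compare [4, 7]).

**Lemma 4.** *Let $X$ be a minimal bag and $T\subseteq X$ be bounded. Then $G[X]$ has bounded degree. Moreover, there is a bounded set $X_0$ with $T\subseteq X_0\subseteq X$ such that $X\setminus X_0$ has boundedly many components, each an induced path of cut vertices that have degree 2 in $G[X]$.*

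*Proof.* Leaves of spanning trees are ends, so there are boundedly many, and $G[X]$ has bounded degree. Fix a spanning tree. Let $X_0$ consist of $T$, the ends, the vertices of tree degree at least 3, and the tree neighbours of all these. If $w\notin X_0$ had a non-tree neighbour $w'$, then the tree neighbour of $w$ towards $w'$ would be an end, a contradiction. ∎

We call $X_0$ the *frame* and the components of $X\setminus X_0$ the *segments*. The frame will always contain an attachment for each neighbouring bag. The *sides* of a vertex $w$ on a segment are the two components of $X-w$. Each side contains an end.

**Lemma 5.** *Let $Y$ be the bag of a cherry with leaves $p,p'$ and third neighbouring bag $M$. Suppose that $Y$ cannot be made smaller by redistributing or dropping vertices of $M\cup Y\cup\{p,p'\}$. Then either $|Y|\le3$, or $Y\cup\{p,p'\}$ is an induced path from $p$ to $p'$ and every vertex of $Y$ is adjacent to $M$.*

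*Proof.* Let $|Y|\ge4$. Every end is adjacent to two of $p,p',M$, as otherwise we shift or move it to $M$. So $Y$ is a path $y_1\dots y_n$ whose ends are the only attachments for two of $p,p',M$ and are both adjacent to the third. If the third is $p$, and $y_1$ is the attachment for $M$, then $\{y_1,p\}$ with leaves $y_2,y_n$ is a smaller cherry. So the third is $M$. A vertex of $Y$ not adjacent to $M$ could replace a leaf. ∎

Robertson and Seymour [11] proved the following. Given boundedly many disjoint bounded sets $T_i$, one can find in polynomial time disjoint connected sets $X_i\supseteq T_i$, if they exist. We need a version with lists; a similar contraction step appears in [4].

**Lemma 6.** *Let $S,A_1,\dots,A_k$ be known disjoint sets, with $k$ bounded. Suppose that there are disjoint connected sets $X_i\subseteq S\cup A_i$, each containing a known bounded set $T_i$, such that each $X_i\cap A_i$ has boundedly many components. Then we can find disjoint connected sets $X_i'$ with $T_i\subseteq X_i'\subseteq S\cup A_i$.*

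*Proof.* Guess the components of $G[A_i]$ that meet $X_i$. Contract each to a vertex and add it to $T_i$. Delete all other vertices outside $S$ and apply [11]. ∎

Given a bounded set $\Pi$ of vertices of a model, the *runs* of a bag $X$ are the components of $X\setminus N[\Pi]$.

**Lemma 7.** *Let $X$ and $Y$ be adjacent minimal bags. Suppose that the other bags are known and are contracted to vertices of $\Pi$. If $X$ and $Y$ have boundedly many runs, then we can find a model. This remains true if, before counting runs, we remove from $X$ boundedly many known connected sets that can be added to $X$.*

*Proof.* Let $\Pi_1$ consist of the vertices of $\Pi$ in $Y$ or in another bag adjacent to $X$, and let $\Pi_2=\Pi\setminus\Pi_1$. The sets $X\cap N[\Pi_2]$ and $Y\cap N[\Pi_1]$ are bounded, and we guess them. Put $S=V(G)\setminus N[\Pi]$. The remaining vertices of $X\setminus S$ lie in $N(\Pi_1)\setminus N[\Pi_2]$, and those of $Y\setminus S$ lie in $N(\Pi_2)\setminus N[\Pi_1]$.

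We thus obtain known disjoint sets $A_1\supseteq X\setminus S$ and $A_2\supseteq Y\setminus S$ of allowed vertices. Move the additional connected sets into $A_1$. Apply Lemma 6, with terminals witnessing all required adjacencies. ∎

By the pigeonhole principle, a minimal bag $P$ with many runs contains a *stretch*. This is a subpath of a segment with many designated *free* vertices outside $N[\Pi]$, together with a *guard* $g\in\Pi\setminus P$. Between any two consecutive free vertices, $g$ has a neighbour adjacent to neither of them.

Let $w$ be a free vertex with no neighbour in another bag, and let $w^-$ be its predecessor. Each of the following moves gives a smaller model.

- **Absorb.** If a leaf $q$ is adjacent to both components of $P\setminus\{w,w^-\}$, replace $P$ by $(P\setminus\{w,w^-\})\cup\{q\}$ and $q$ by $w$.
- **Cut.** If a side of $w$ is adjacent to all neighbouring bags of $P$ except one leaf, replace $P$ by this side and the leaf by $w$.

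## 3 Caterpillars

Fix $L=3|V(H)|$. Let $P$ be an induced path, and let $C$ be a set disjoint from $P$. The *range* of $C$ is the subpath from its first to its last neighbour on $P$. Deleting from the range all maximal subpaths of at least $L$ non-neighbours of $C$ leaves the *clusters* of $C$.

A *side vertex* is a vertex outside $P$ with a neighbour on $P$. Side vertices $z_1,\dots,z_k$ are *spread* on $P$ if their ranges occur in this order, with at least $L$ vertices between any two.

A vertex $c$ of a tree $H$ is a *centre* if all components of $H-c$ are paths. An edge $cc'$ is *central* if all components of $H-\{c,c'\}$ are paths.

**Lemma 8.** *In each case below, $P$ and the named vertices contain an $H$-model that omits many vertices of $P$.*

1. *$H$ has a centre, and a connected set $C$ has many clusters on $P$. Here $C$ is the bag of the centre.*
2. *$H$ has a central edge, and many spread side vertices form a clique.*
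3. *$H$ is an induced minor of a caterpillar, and many spread side vertices are independent.*

*Proof.* For (1), give each component of $H-c$ its own cluster, other than the first and last. The cluster is the bag of the neighbour of $c$, and the rest of the component continues along $P$. For (2), do the same with ranges, splitting the clique between $c$ and $c'$. For (3), use consecutive subpaths of $P$ for the non-leaf vertices and side vertices for the leaves. ∎

The next lemma iterates the greedy algorithm for piercing intervals.

**Lemma 9.** *Let $k,d$ be constants. Let $Z$ be a set of side vertices of an induced path $P$, and fix a neighbour $t(z)$ of each $z\in Z$. Then one of the following holds.*

1. *There is a bounded set $\Pi\subseteq P\cup t(Z)$ such that every vertex of $Z$ has a neighbour in $\Pi$.*
2. *Some $z\in Z$ has at least $d$ clusters on $P$.*
3. *Some $z_1,\dots,z_k\in Z$ are spread on a subpath of $P$, and $z_j$ is not adjacent to $t(z_i)$ for $i<j$.*

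*Proof.* Assume that (2) and (3) fail, and use induction on $d$. If $d=1$, then $Z$ is empty.

Otherwise choose $z_1,z_2,\dots$ greedily. Call $z\in Z$ *eligible* at step $j$ if it is adjacent to none of $t(z_1),\dots,t(z_{j-1})$ and, for $j>1$, its range starts after position $e_{j-1}+L$. Let $z_j$ be an eligible vertex whose range ends earliest, at position $e_j$. As (3) fails, we choose fewer than $k$ vertices. Let $\Pi_0$ consist of all $t(z_j)$ and all *windows*, where window $j$ comprises positions $e_j,\dots,e_j+L$.

Suppose that $z\in Z$ has no neighbour in $\Pi_0$. As the process stopped, there is a least $j$ such that the range of $z$ starts by position $e_j+L$. Then $z$ was eligible at step $j$, so its range does not end before $e_j$. Hence $z$ has neighbours on both sides of window $j$. It therefore has fewer clusters on each component of $P-\Pi_0$ than on $P$. Apply induction to each component. ∎

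Unless stated otherwise, we take $t(z)$ on $P$, so that $\Pi\subseteq P$.

*Proof of Theorem 3.* The bound on induced paths passes to induced minors of $H$. So, for the bound, we may assume that $H$ is a caterpillar, on $h$ vertices. Let $G$ exclude $H$, and put $D=2h+4$.

A *hub* of an induced path is a clique of at most $D$ side vertices that together have at least $D$ neighbours on the path, none of them among its first $L$ or last $L$ vertices.

*Every induced subgraph $G'$ of $G$ has polynomially many induced paths without a hub.* Let $P$ be such a path. Apply Lemma 9 to the side vertices with no neighbour among its first $L$ or last $L$ vertices. Outcome (2) gives a hub. By Ramsey's theorem and Lemma 8, outcome (3) gives a hub or an $H$-model. So a bounded set $\Pi\subseteq P$ dominates all side vertices. Every component of $P-N[\Pi]$ is then a component of $G'-N[\Pi]$, and boundedly many vertices determine $P$.

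Now let $P=v_1\dots v_n$ have a hub. Choose a hub $Z$ whose range $v_f\dots v_l$ ends earliest. Form a bounded *arm* $K$ from three parts:

- the core $Z\cup\{v_f,v_l\}$;
- the tail $v_{f-h}\dots v_{f-1}$;
- $h$ independent neighbours of $Z$ among $v_{f+2},\dots,v_{l-2}$.

The only edge between $K$ and $P_2=v_{l+1}\dots v_n$ is $v_lv_{l+1}$. By the choice of $Z$, the path $v_1\dots v_{l-1}$ has no hub in the graph obtained from $G$ by deleting $N[\{v_l,\dots,v_n\}]\setminus\{v_{l-1}\}$. So there are polynomially many options for $P$, given $K$ and $P_2$.

Apply the same argument to the reverse of $P_2$, in the graph obtained from $G$ by deleting $N[K]\setminus\{v_{l+1}\}$. If $P_2$ has no hub there, we are done. Otherwise we get a second arm $K'$, anti-complete to $K$, and a subpath $P_3$ joining the two cores. There are polynomially many options for $P_2$, given $K,K'$ and $P_3$.

It remains to count the paths $P_3$. Fix $K,K'$ and the end-vertices of $P_3$, and delete all other vertices of $N[K\cup K']$.

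Suppose first that $H$ has at most three branch vertices. A hub of $P_3$, together with its first and last neighbour, would be a third core with $h$ leaves. We would obtain three branch vertices with $h$ leaves each, joined by paths of at least $h$ vertices and with tails of length $h$ at both ends. This caterpillar has $H$ as an induced minor. So $P_3$ has no hub.

Suppose now that $H=\mathbb C$. Apply Lemma 9 to $P_3$ as before, with $d=2$. Outcome (3) gives $\mathbb C$, which is a caterpillar with a central edge. In outcome (2), take as middle bags the first cluster of $z$, and $z$ together with its last cluster. Their leaves are the vertex after the first cluster and the vertex before the last cluster. The arms, extended along $P_3$, are the two cherries, so we again get $\mathbb C$. Hence outcome (1) holds, and boundedly many vertices determine $P_3$.

For the algorithm, list the induced paths of the input by increasing length. If their number exceeds the bound, answer yes. Otherwise all minimal bags are known, by Lemma 4. ∎

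## 4 Trees with a Centre

In this section $H$ is a tree with a centre. By adding the vertices of the input one at a time, we may assume that we know a vertex $v$ such that $G-v$ excludes $H$. Then every model contains $v$.

**Lemma 10.** *Let $X$ be a union of boundedly many induced paths of $G-v$, and let $C$ be a component of $(G-v)-N[X]$. Then a bounded set $\Pi\subseteq X$ dominates the neighbours of $C$ in $G-v$. In particular, $C$ is known.*

*Proof.* For each path, apply Lemma 9 in $G-v$ to its side vertices that lie in $N(C)$. By Lemma 8(1), outcome (2) gives an $H$-model with centre $\{z\}$, and outcome (3) gives one with centre $C\cup\{z_1,\dots,z_k\}$. So outcome (1) holds, and $C$ is a component of $(G-v)-N[\Pi]$. ∎

Take a model with minimal bags. Let $\Pi_0$ be a bounded set of its vertices that contains $v$, the legs and the frames. A component of the model minus $\Pi_0$ is *loose* if it lies within one segment.

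**Lemma 11.** *We can guess connected supersets of the loose paths that can simultaneously be added to their bags. Each is anti-complete to the model outside $\Pi_0$ and its own path.*

*Proof.* Let $P$ be loose. The rest of the model minus $\Pi_0$ meets boundedly many components of $(G-v)-N[P]$, and we guess them by Lemma 10. Delete these components and their neighbours. Also delete $\Pi_0$ and the neighbours of those vertices of $\Pi_0$ that must be anti-complete to the bag of $P$. Replace $P$ by the component that contains it, and continue with the next loose path. ∎

**Theorem 12.** *If $H$ has a centre of degree 3, then $H$-Induced Minor is polynomial-time solvable.*

*Proof.* Take a model with minimal bags, and let $M$ be the bag of the centre. Each neighbour of the centre is a root or a vertex of degree 3 with two legs. If $|M|\ge2$, then $M$ has two ends. So at most one neighbouring bag $Y$ has several attachments in $M$.

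If there is no such $Y$, or only one vertex of $Y$ is adjacent to $M$, then all components of the model minus $\Pi_0$ are loose, and all bags are known. Otherwise, Lemma 11 makes all bags except $M$ and $Y$ known. Both $M$ and $Y$ are paths with boundedly many neighbours of the known bags, so Lemma 7 applies. ∎

Let $\mathbb T$ be the tree on nine vertices in which one vertex is adjacent to two cherries and has a leg of length 2. We extend it in three ways:

- $\mathbb T_1$ adds a leaf at that vertex;
- $\mathbb T_2$ adds a leaf at a cherry;
- $\mathbb T_3$ subdivides the edge from that vertex to a cherry.

**Theorem 13.** *$H$-Induced Minor is polynomial-time solvable if $H$ is $\mathbb T_1$ or one of*
$$(2,2,1\mid1,1),\quad(2,2,2\mid1,1),\quad(2,2,1,1\mid1,1),\quad(3,2,1\mid1,1),\quad(2,2,1\mid2,1).$$

*Proof.* Take a minimum model and consider a stretch with guard $g$. A maximal subpath of neighbours of $g$ between two free vertices, together with the two vertices around it, can supply a cherry, a leg of length 2 or a leaf attached to $g$. For $\mathbb T_1$ and the first three listed trees, this gives a smaller model with centre $\{g\}$. So these have no stretch, for any bounded $\Pi$.

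For the five listed trees, let $\Pi$ be the set of leg vertices, so that $g$ is a root. Consider the last two trees. On each side of the stretch lies an end, which is the only attachment for some bag. These two bags are distinct, differ from $\{g\}$, and are not both leaves. Hence the stretch extends within the model to an induced path whose last two vertices are not adjacent to $g$. The last maximal subpath of neighbours of $g$ on this path supplies a leg of length 3, or a vertex with legs of lengths 2 and 1. Again we get a smaller model. Thus Lemma 7 solves all five trees.

For $\mathbb T_1$, let $M$ be the bag of the centre. Choose a minimum model whose cherry bags $Y_1,Y_2$ have least total size, so that Lemma 5 applies to both. Let $C$ be the union of the components of $(G-v)-N[Y_1-v]$ that meet $Y_2$. Let $\Pi$ consist of the leg vertices, the vertex $v$ if $v\in Y_1\cup Y_2$, and the subsets of $Y_1$ given by Lemma 10. Put $S=V(G)\setminus(N[\Pi]\cup\{v\})$.

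The sets $Y_i\setminus S$ are bounded, and we guess them. The bag $M$ has boundedly many runs. Apply Lemma 6 to $M$ and the components of $Y_1\cap S$ and $Y_2\cap S$. The list of $M$ consists of its allowed vertices outside $S$ and outside the guessed sets, and the other lists are empty. As $S$ avoids $N(C)$, the new pieces of $Y_2$ lie in $C$ and those of $Y_1$ avoid $N[C]$. So the two cherries remain anti-complete, and we obtain a model. ∎

**Theorem 14.** *$H$-Induced Minor is polynomial-time solvable if $H=(1,\dots,1\mid\ell,\ell')$ or $H=(2,1,1\mid2,2)$.*

*Proof.* Take a minimum model with branch bags $X$ and $Y$, where $Y$ has two legs. If $Y$ is bounded, we are done. If only one vertex of $X$ is adjacent to $Y$, or vice versa, then Lemma 11 makes both bags known.

Otherwise $Y$ is a path $y_1\dots y_m$ whose ends are the only attachments for its roots. Both ends are adjacent to $X$, or we could shift. Put a neighbour of each into the frame of $X$. Let $\tau=Y\setminus\{y_1,y_m\}$, and let $\Pi$ consist of $y_1,y_m$ and the leg vertices.

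A *block* is a subpath of a segment of $X$ that is adjacent to $\tau$ and meets two runs. We claim that no segment contains many disjoint blocks. Suppose otherwise. Then some $g\in\Pi$ has a neighbour in many of them.

**Case 1.** $X$ has $k$ leaves and no other legs. Choose $k$ blocks with a neighbour of $g$, such that several further such blocks lie before, between and after them. In the $i$th chosen block, take a shortest subpath from a vertex $w_i\notin N[\Pi]$ to a neighbour of $\tau$. Let $K$ consist of $\tau$ and these subpaths, without the vertices $w_i$.

Obtain $X'$ from $X$ by deleting the chosen blocks and their neighbours on the segment. Then $Y'=X'\cup\{g,y_1,y_m\}$ is connected and anti-complete to the $w_i$. The bag $K$ with leaves $w_1,\dots,w_k$ and the bag $Y'$ with the legs of $Y$ form a smaller model.

**Case 2.** $H=(2,1,1\mid2,2)$. Let $u$ be the root of the long leg of $X$.

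Suppose first that many blocks contain no neighbour of $u$. Use these in Case 1 with $k=2$, where $g\ne y_1$ by symmetry. Give $K\cup\{y_1\}$ the leaves $w_1,w_2$ and the leg at $y_1$. Give $Y'\setminus\{y_1\}$ the leg at $y_m$ and the leg of $u$. This is a smaller model.

Otherwise many blocks contain a neighbour of $u$, and $X$ is a path between the attachments for its two leaves. Take $w_1,w_2\notin N[\Pi]$ in two well-separated middle blocks. Both are adjacent to $\tau$, or we could cut. Give $Y\setminus\{y_m\}$ the leaves $w_1,w_2$ and the leg at $y_1$. The other bag consists of $y_m$ and the component of $X-N[\{w_1,w_2\}]$ that contains the frame neighbour of $y_m$. With the leg at $y_m$ and the leg of $u$, it completes a smaller model.

This proves the claim. Hence boundedly many vertices cut the segments of $X$ into subpaths, each of which is anti-complete to $\tau$ or meets at most one run. Add these vertices to $\Pi_0$. The subpaths of the first kind become loose, and we apply Lemma 11 to them. Lemma 7 then finds a model. ∎

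## 5 Further Trees with Two Branch Vertices

**Theorem 15.** *$(2,2,1\mid1,1,1)$-Induced Minor is polynomial-time solvable.*

*Proof.* Take a minimum model, with 3-star bag $X$ and other branch bag $Y$. We may assume that both are large. For $\{P,Q\}=\{X,Y\}$ we define a bounded set $\Pi_Q\subseteq Q$ and a set $I_Q\subseteq Q$.

If only one vertex of $Q$ is adjacent to $P$, let $\Pi_Q$ consist of that vertex and let $I_Q=\emptyset$. Otherwise every end of $Q$ is the only attachment for a root, and there are two possibilities.

- If $Q$ has three ends, each is adjacent to $P$, or we could shift. Let $q_1,q_2$ be two ends at maximum distance in $G[Q]$, and let $q_1',q_2'$ be their roots.
- If $Q$ has two ends, it forms an induced path with their roots. Let $q_1,q_2$ be the first and last vertex of this path that are adjacent to $P$. Let $q_1'$ precede $q_1$, and let $q_2'$ follow $q_2$.

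Let $\Pi_Q=N[\{q_1,q_2\}]\cap Q$. Let $I_Q=Q\setminus\Pi_Q$, restricted in the second case to the vertices between $q_1$ and $q_2$. Then $I_Q$ has boundedly many components, and all attachments in $Q$ for $P$ lie in $\Pi_Q\cup I_Q$. If $I_Q\neq\emptyset$, the edges $q_1q_1'$ and $q_2q_2'$ are anti-complete to each other and to $I_Q$. Put neighbours of $q_1$ and $q_2$ into the frame of $P$.

Let $\Pi$ consist of $\Pi_X$, $\Pi_Y$ and the leg vertices. By Lemma 7, it suffices to derive a smaller model from a stretch in $P$. Its guard $g$ is a root of $P$ or lies in $\Pi_Q$.

**Case 1.** Many free vertices are adjacent to $Q$. Then many are adjacent to one component $\tau$ of $I_Q$. Make $\tau$ the 3-star, with three middle ones $w_1,w_2,w_3$ as leaves, and put $P'=P-N[\{w_1,w_2,w_3\}]$. The other branch bag will have the legs $q_1q_1'$ and $q_2q_2'$, and a root of $P$ as its leaf.

If $g\notin\{q_1,q_2\}$, take the bag $P'\cup\{g\}$ and any root other than $g$. If $g=q_1$, say, take the component of $P'$ that contains the frame neighbour of $q_2$. It is adjacent to $q_1$ and to $\tau$, and it contains an end of $P$, which is adjacent to a root.

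**Case 2.** Many free vertices are anti-complete to $Q$. Choose a middle one $w$ such that no root has $w^-$ as its only neighbour on that side of $w$. This excludes at most three candidates.

Let $P=X$. If $g$ is a leaf, we absorb. Otherwise both sides of $w$ are adjacent to $Y$, and one of them is adjacent to two leaves, so we cut.

Let $P=Y$. As in Theorem 13, either half of the stretch supplies two legs of length 2 and a leaf attached to $g$. If one side of $w$ is anti-complete to $X$, then $g$ is a root. We take the legs from that side, and we let $g$ and the other side replace $Y$.

So assume that both sides are adjacent to $X$. If we can neither absorb nor cut, then each root is adjacent to only one side, and hence $g\in X$. One side is adjacent to two roots. Make it the 3-star, with these roots and $w$ as leaves. The other branch bag is $\{g\}$, with legs from the other half of the stretch. ∎

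Let $P$ be an induced path, and let $W$ be anti-complete to $P$. A *link* from $P$ to $W$ is a path outside $P\cup W$ in which only the first vertex has a neighbour in $P$, and only the last has a neighbour in $W$. Every connected set that meets $P$ and $N[W]$ contains a link, namely a shortest path from $N[P]$ to $N[W]$.

**Theorem 16.** *$H$-Induced Minor is polynomial-time solvable if $H=(\alpha\mid\ell,\ell')_2$ for any $\alpha$, or $H=(1,1\mid\ell,\ell')_3$.*

*Proof.* Let $Y$ be the bag with legs of lengths $\ell,\ell'$, and let $X$ be the other branch bag. Choose a model that minimises $|Y|$, then $|X|$, then its size. The bags between $Y$ and $X$ form an induced path $c_1\dots c_t$, in which only $c_1$ is adjacent to $Y$ and only $c_t$ to $X$.

For distance 2, move $c_2,\dots,c_t$ into $X$. For distance 3, Lemma 5 shows that either $|X|\le3$, or $X$ is a path $x_1\dots x_n$ complete to $c_t$. In the latter case $t=2$, as otherwise $\{c_t\}$ with leaves $x_1,x_n$ would be a smaller cherry. Let $W$ consist of $X$ and the remaining vertices $c_i$ with $i\ge2$.

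Consider a long segment $\sigma$ of $Y$. Delete from $G$ the vertex $c_1$, the roots of $Y$, and the closed neighbourhoods of the following:

- all other leg vertices;
- the first $L$ and last $L$ vertices of $\sigma$;
- for distance 3, the vertex $c_t$, together with all of $X$ if $|X|\le3$, and with $x_1,x_2,x_{n-1},x_n$ otherwise.

Let $F$ be the component that contains the rest of $\sigma$. We claim that $F$ avoids $N[W]$.

If not, $F$ contains a link $R$ from $\sigma$ to $W$. Replace $Y$ by the range of $R$ on $\sigma$, with legs along $\sigma$. For distance 2, use $R$ as the middle bag. For distance 3 and $|X|\le3$, use the middle bags $R$ and $\{c_2,\dots,c_t\}$. In the remaining case, $R$ has a neighbour $x_j$ with $3\le j\le n-2$. Use the middle bags $R$ and $\{x_j\}$, and the cherry $\{c_2\}$ with leaves $x_1,x_n$. In every case $|Y|$ decreases, a contradiction.

So we may add these sets $F$ to $Y$, which makes $Y$ known. At most one other bag is unbounded. ∎

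## 6 The Trees $\mathbb T_2$ and $\mathbb T_3$

We first solve a rooted problem.

**Lemma 17.** *Let $k\in\{2,3\}$, and let $a,b$ be given vertices. We can decide in polynomial time whether there is a model of a $k$-star adjacent to a cherry whose leaves are $a$ and $b$.*

*Proof.* We consider only models with these prescribed leaves. Let $X$ be the bag of the $k$-star, $Q$ its set of leaves, and $M$ the bag of the cherry. A *tip* is a vertex $m\in M$ that is the only attachment for $X$, such that $M-m$ is connected and adjacent to both $a$ and $b$.

**Case 1.** Some model has a tip. Among those, minimise $|X|$; we may assume that $X$ is large. Let $X_0$ consist of the vertices within distance 2 of an end in $G[X]$. Let $D$ be the component of $G-N[Q\cup X_0]-\{a,b\}$ that contains $M-m$. If $D$ avoids $N[X]$, then the known set $D\cup\{m\}$ can replace $M$, and we are done.

Otherwise, extend $M-m$ inside $D$ by a shortest path to $N(X)$. This gives a model with a tip in which the cherry is anti-complete to $X_0$. By minimality, each end of $X$ is the only attachment for some leaf, and it is adjacent to a second leaf, or we could shift.

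This forces $k=3$ and $X=x_1\dots x_n$, where $x_1,x_n$ are the only attachments for leaves $q_1,q_2$ and both are adjacent to the third leaf $q_3$. Then $\{q_3,x_4,\dots,x_n\}$ with leaves $x_1,x_3,q_2$ is a smaller 3-star, a contradiction.

**Case 2.** No model has a tip. Take a minimum model. A shortest path in $M$ from $N(a)$ to $N(b)$ is adjacent to $X$, since otherwise extending it towards $X$ would create a tip. So $M$ equals this path $m_1\dots m_t$. Let $m_f$ and $m_l$ be its first and last attachment for $X$, and put a neighbour of each into the frame of $X$. Let $\Pi=Q\cup\{a,b,m_f,m_l\}$. Then $M$ has boundedly many runs.

Suppose that $X$ has a stretch with guard $g$. If a middle free vertex is anti-complete to $M$, we absorb when $g\in Q$. When $g\in M$ we cut, which is possible because $k\le3$.

So $k$ middle free vertices $w_i$ are adjacent to $X'=\{m_{f+1},\dots,m_{l-1}\}$. Make $X'$ the $k$-star with leaves $w_i$. The new cherry is $(M\setminus X')\cup\{g\}\cup(X-N[\{w_1,\dots,w_k\}])$. This model is smaller. Hence $X$ has boundedly many runs, and Lemma 7 applies. ∎

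The next lemma takes the place of Lemma 11.

**Lemma 18.** *Let $H\in\{\mathbb T_2,\mathbb T_3\}$. Let $P$ be an induced path in a known set $\Omega$, and let $W$ be anti-complete to $P$. Then one of the following holds.*

1. *We can guess a connected set $F$ with $P\subseteq F\subseteq\Omega\setminus N[W]$.*
2. *Some link from $P$ to $W$ in $\Omega$ has many clusters on $P$.*
3. *$G$ has an $H$-model with fewer than $|P|$ vertices.*

*Proof.* Let $Z$ be the set of first vertices of links in $\Omega$. For $z\in Z$, let $t(z)$ be the second vertex of such a link, or a neighbour of $z$ in $W$ if the link is a single vertex. Then $t(z)$ is anti-complete to $P$. Apply Lemma 9.

In its first outcome, let $F$ consist of the bounded set $P\cap N[\Pi]$ and the components of $G[\Omega]-N[\Pi]$ that meet $P$. These components contain no link, so (1) holds. Its second outcome gives (2).

In the third outcome, Ramsey's theorem gives many spread vertices that form a clique or are independent. Both trees have a central edge, so a clique gives (3) by Lemma 8. Otherwise take eight consecutive ones $z_1,\dots,z_8$, with ranges $I_1,\dots,I_8$, and put $t=t(z_6)$. Then $t$ is not adjacent to $z_7$ or $z_8$.

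Use $I_6$ as the bag of the vertex with the leg of length 2. The subpath after $I_6$, up to the end of $I_8$, is a cherry with leaves $z_7,z_8$. There are two possibilities.

- Three of $z_1,\dots,z_5$ are adjacent to $t$. Take the two vertices before $I_6$ as the leg. For $\mathbb T_2$, use the 3-star $\{z_6,t\}$. For $\mathbb T_3$, use $z_6$ as the subdivision vertex and $\{t\}$ as the cherry.
- Three of $z_1,\dots,z_5$ are not adjacent to $t$. Take $z_6t$ as the leg. The subpath from $I_1$ to the vertex before $I_6$ gives a 3-star, or a subdivision vertex and a cherry.

In both cases the three vertices supply the leaves. The model omits many vertices of $P$, so (3) holds. ∎

**Theorem 19.** *$\mathbb T_2$-Induced Minor and $\mathbb T_3$-Induced Minor are polynomial-time solvable.*

*Proof.* Let $M$ be the bag with the leg $rr'$ of length 2, where $r$ is the root. Let $Y$ be a cherry adjacent to $M$, with leaves $p,p'$. Let $X$ be the third branch bag.

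It suffices to make one of the two branches containing $X$ and $Y$ known. Indeed, contract the bag of that branch adjacent to $M$ to a vertex $b$. Delete the closed neighbourhoods of $r'$ and of the other bags of that branch, keeping $r$ and $b$. Then apply Lemma 17 with $a=r$.

Below, a link as in Lemma 18(2) supplies a cherry and a leg of length 2 from its clusters, as in Lemma 8(1). The cherry bag is then much smaller than $P$.

**The tree $\mathbb T_2$.** Choose a model that minimises $|X|+|Y|$, and then $|M|$.

*Case 1: $M$ has only one attachment $m$ for $Y$.* Every component of $M-m$ contains an end of $M$. This end is adjacent to $X$, or we could shift. By Lemma 5, we may assume that $Y$ is a long induced path.

Apply Lemma 18 with $P=Y$ and $W=X\cup(M-m)$. Let $\Omega$ omit $m,p,p'$ and the closed neighbourhoods of $r$, $r'$ and the leaves of $X$. Outcome (3) contradicts our choice. In outcome (2), the link and the components of $M-m$ adjacent to it can replace $M$. We keep $X$, take the cherry and the leg from $P$, and again get a contradiction. So a known set $F$ can replace $Y$.

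*Case 2: $M$ has several attachments for $Y$.* Then $M$ is a path $m_1\dots m_t$, where $m_1$ and $m_t$ are the only attachments for $r$ and $X$, respectively. Also $m_1$ is adjacent to $Y$, or we could shift.

Apply Lemma 18 to each segment $P$ of $X$, with $W=Y\cup(M-m_t)$. Let $\Omega$ omit $m_t$, the leaves of $X$ and $N[\{r,r',p,p'\}]$. In outcome (2), use $Y\cup\{m_1\}$ as the 3-star, with leaves $p,p',r$. Replace $M$ by the link, together with $M\setminus\{m_1,m_t\}$ if the two are adjacent, and take the cherry and the leg from $P$. This decreases $|X|+|Y|$, as does outcome (3). So we can add known sets to $X$ and make it known.

**The tree $\mathbb T_3$.** Choose a model that minimises $|X|$, and then $|Y|$. By moving vertices into $M$, we may assume that the bag between $M$ and $X$ is a single vertex $c$. By Lemma 5, we may assume that $X$ is a long induced path.

Take a shortest path in $M\cup\{r\}$ from $r$ to a vertex $m^*$ with a neighbour $y^*\in Y$. Let $r^*$ be the predecessor of $m^*$ on it. Apply Lemma 18 with $P=X$ and $W=M\cup Y$. Let $\Omega$ omit $c$, the leaves of $X$, and the closed neighbourhoods of $r,r',p,p',m^*,r^*$ and of the vertices within distance 2 of $y^*$ in $G[Y]$.

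Outcome (3) contradicts our choice, so consider a link $R$ as in outcome (2). If $R$ is not adjacent to $Y$, it can replace $c$, with a cluster as a smaller $X$.

Otherwise $|Y|\ge4$, so $Y\cup\{p,p'\}$ is an induced path. Walk along it from a neighbour of $R$ towards $y^*$, and stop at the first vertex adjacent to $\{m^*,y^*\}$. Use this subpath as the subdivision bag and $\{m^*,y^*\}$ as the new $X$. Its leaves are $r^*$ and the neighbour of $y^*$ on the far side of the path. Replace $M$ by $R$, with the other cherry and the leg taken from $P$. This also decreases $|X|$.

Hence a known set can replace $X$. ∎

## 7 Forests on at Most Ten Vertices

We now prove the first part of Theorem 1.

Suppose that $H$ is disconnected. If a component is a path, we guess it, delete its closed neighbourhood and use induction, as in [4]. Otherwise $H$ has two components, with at most three branch vertices in total. Both have at most six vertices, so both are caterpillars. Joining them end to end by a path shows that Theorem 3 applies.

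Now let $H$ be a tree. Theorem 3 covers every caterpillar on at most ten vertices, and Section 2 covers subdivided stars. So $H$ has at least two branch vertices, and some branch vertex has three non-leaf neighbours.

**Two branch vertices.** Write $H=(\alpha\mid\beta)_d$, where $\alpha$ has two entries that are at least 2. The legs have at most $9-d$ vertices in total, so $d\le3$. If $d=3$, then $H=(2,2\mid1,1)_3$. If $d=2$, then one branch vertex has degree 3. Theorem 16 covers both cases.

If $d=1$ and both degrees are 3, use Theorem 12. The remaining trees with $d=1$ are as follows.

| Trees | Result |
|---|---|
| $(2,2\mid1,1,1)$, $(3,2\mid1,1,1)$, $(2,2\mid1,1,1,1)$, $(2,2\mid2,1,1)$ | Theorem 14 |
| $(2,2,1\mid1,1)$, $(2,2,2\mid1,1)$, $(2,2,1,1\mid1,1)$, $(3,2,1\mid1,1)$, $(2,2,1\mid2,1)$ | Theorem 13 |
| $(2,2,1\mid1,1,1)$ | Theorem 15 |

**Three branch vertices.** They lie on a path. If an outer one has two legs of length at least 2, then the middle one is a centre of degree 3, and Theorem 12 applies.

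Otherwise the middle one has a leg of length at least 2, so $H$ is $\mathbb T$ with at most one extra vertex. Theorem 12 covers $\mathbb T$ and the trees obtained from it by lengthening a leg. The other possibilities are $\mathbb T_1,\mathbb T_2,\mathbb T_3$, which are covered by Theorems 13 and 19.

**Four branch vertices.** Then $H$ consists of a vertex adjacent to three cherries, and Theorem 12 applies. ∎

## 8 The Antihole $\overline{C_7}$ and the Tree $(3,1,1\mid2,2)$

Both problems belong to NP. As in [9], we pass through a disjoint paths problem in which each path has its own list of vertices. The use of one chain for the variables and one for the clauses is classical (compare [5]).

Let $\varphi$ be a CNF formula with $n$ variables and $m$ clauses, in which each variable occurs exactly twice positively and once negatively. Satisfiability of such formulas is NP-complete, by the linear reduction from 3-SAT of Tovey [12] followed by renaming literals.

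Define a graph $G_\varphi$ on three independent sets: $A=\{a_0,\dots,a_{2n}\}$, $B=\{b_0,\dots,b_m\}$, and the set $S$ of literal occurrences. Its edges are as follows.

- The positive occurrences $w_i,w_i'$ of variable $i$ are adjacent to $a_{2i-2},a_{2i-1}$ and to $a_{2i-1},a_{2i}$, respectively.
- The negative occurrence $\bar w_i$ is adjacent to $a_{2i-2},a_{2i-1},a_{2i}$.
- Each occurrence in clause $j$ is adjacent to $b_{j-1}$ and $b_j$.
- $A$ is complete to $B$.

Write $a=a_0$, $a'=a_{2n}$, $b=b_0$ and $b'=b_m$. Every connected subset of $B\cup S$ that contains $b$ and $b'$ contains all of $B$.

**Lemma 20.** *The formula $\varphi$ is satisfiable if and only if there are disjoint connected sets $X\subseteq A\cup S$ and $Y\subseteq B\cup S$ with $a,a'\in X$ and $b,b'\in Y$. In that case we can take $A\subseteq X$ and $B\subseteq Y$.*

*Proof.* Given a satisfying assignment, let $X$ consist of $A$ and the false occurrences, and let $Y$ consist of $B$ and the true ones.

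Conversely, $X$ contains $\bar w_i$ or both of $w_i,w_i'$. Set variable $i$ to true if and only if $\bar w_i\in X$. Then all false occurrences lie in $X$, while $Y$ contains an occurrence from every clause. ∎

*Proof of the second part of Theorem 1.* Let $H=(3,1,1\mid2,2)$, with branch vertices $x$ of degree 4 and $y$ of degree 3. Let $z$ be the root of the leg of length 3. Obtain $G$ from $G_\varphi$ by adding:

- a path $uu_1u_2$, with $u$ complete to $A$;
- leaves $s$ and $s'$ at $a$ and $a'$;
- pendant paths $br_1r_2$ and $b'r_1'r_2'$.

If $\varphi$ is satisfiable, the sets $X,Y$ of Lemma 20 and the nine new vertices form an $H$-model.

Conversely, take an $H$-model, and put $\hat B=B\cup\{u\}$. We first show that it meets both $A$ and $\hat B$.

Each component of $G-A$ and of $G-\hat B$ has an ordering in which every vertex lying between the ends of an edge is adjacent to one of them. To see this, follow the chain from one pendant path to the other, listing the gadget of variable $i$ as $a_{2i-2},w_i,\bar w_i,a_{2i-1},w_i',a_{2i}$.

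Such a graph has no model of the claw with each edge subdivided once. Indeed, pick a vertex from each leaf bag. Some path joins the outer two of these while avoiding the closed neighbourhood of the middle one, and this contradicts the ordering. As $H$ contains this subdivided claw, the model meets both $A$ and $\hat B$.

Every bag that meets $A$ is adjacent to every other bag that meets $\hat B$. Since $H$ is a tree, one of the bags meeting $A\cup\hat B$ is therefore adjacent to all the others. Let $c$ be its vertex in $H$. The bags at distance at least 2 from $c$ lie in $G-A-\hat B$, which consists of isolated vertices and the three edges $u_1u_2$, $r_1r_2$, $r_1'r_2'$.

So every vertex of $H$ is within distance 3 of $c$, which forces $c=x$. The three outermost edges of $H$ then use these three edges of $G$. Consequently two of $u,b,b'$ lie in the bag of $y$, and the third lies in the bag of $z$.

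The bags of $y$ and $z$ both meet $\hat B$ and are not adjacent, so neither meets $A$. Hence the bag $Y$ of $y$ contains $b$ and $b'$, lies in $B\cup S$, and contains $B$. The bag of $z$ contains $u$. Any bag meeting $A$ is adjacent to both of these, so it is the bag $X$ of $x$.

The two leaves at $x$ avoid $A\cup\hat B$. They also avoid $S$, which $Y$ dominates. So they are $s$ and $s'$. Thus $a,a'\in X\subseteq A\cup S$, and $\varphi$ is satisfiable by Lemma 20. ∎

*Proof of Theorem 2.* Let $H=\overline{C_7}$ have vertex set $\mathbb Z_7$, where $i$ and $i+1$ are non-adjacent. Obtain $G$ from $G_\varphi$ by adding vertices $k_1,k_2,k_4,k_5,k_6$, adjacent to each other as in $H$. Make $k_2$ complete to $A$ and $k_5$ complete to $B$. Add the edges $k_4a$, $k_5a'$, $k_1b$ and $k_6b'$.

If $\varphi$ is satisfiable, then $X_0=X$, $X_3=Y$ and the five new vertices form an $H$-model.

Conversely, let $(X_i)_{i\in\mathbb Z_7}$ be an $H$-model. The sets $\hat A=A\cup\{k_5\}$ and $\hat B=B\cup\{k_2\}$ are complete to each other. The set $T=\{k_1,k_4,k_6\}$ is a triangle, and each of its vertices has exactly two further neighbours:
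$$k_1:\ b,\ k_5;\qquad k_4:\ a,\ k_2;\qquad k_6:\ b',\ k_2.$$
For $k_1$ and $k_4$, one of these lies in $\hat A$ and the other in $\hat B$. For $k_6$, both lie in $\hat B$.

The graphs $G-\hat B-k_4$ and $G-\hat A-k_1$ have treewidth at most 2. So $G-\hat B$ and $G-\hat A$ have treewidth at most 3. As $H$ is 4-regular, the model meets both $\hat A$ and $\hat B$.

Call a bag *outer* if it avoids $\hat A\cup\hat B$. An outer bag is a subset of $T$ or a single vertex of $S$. One of the latter kind is anti-complete to all other outer bags, so there are at most three outer bags.

The other bags form *arcs* of consecutive indices. As consecutive bags are anti-complete, an arc with at least two bags is *pure*: it meets only one of $\hat A$ and $\hat B$. Hence there are at least two arcs.

An outer bag in $S$ would force the outer bags to be consecutive, leaving only one arc. So there are two or three outer bags, all inside $T$. One of them is a single vertex. It has degree 4 in $G$, so its neighbours lie in four different bags. Therefore the vertices of $T$ lie in different bags, and every outer bag is a single vertex whose four neighbours lie in different bags.

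Up to symmetry there are three cases.

**Case 1.** The outer bags are $X_0,X_2$. All their neighbours outside $T$ lie in the pure arc $3,4,5,6$. But one of the two bags is $\{k_1\}$ or $\{k_4\}$, a contradiction.

**Case 2.** The outer bags are $X_0,X_3$. The third vertex of $T$ lies in their only common neighbour $X_5$. So each outer bag has one neighbour outside $T$ in the arc $1,2$, and the other in $X_4\cup X_6$. The two arcs are pure, and they meet different sets among $\hat A,\hat B$. Hence the outer bags are $\{k_1\}$ and $\{k_4\}$, and $k_6\in X_5$.

As $X_5$ is connected and not outer, it contains $b'$ or $k_2$. So the arc $4,5,6$ is the one that meets $\hat B$, and the neighbour $k_2$ of $k_4$ lies in $X_4\cup X_6$. This contradicts the edge $k_2k_6$.

**Case 3.** The outer bags are $X_1,X_4,X_6$. The two neighbours of $X_6$ outside $T$ lie in the pure arc $2,3$. So $X_6=\{k_6\}$, and this arc avoids $\hat A$. After a reflection, $X_4=\{k_4\}$ and $X_1=\{k_1\}$.

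The neighbours $a,k_2$ of $k_4$ lie in $X_0$ and $X_2$, one in each. So $a\in X_0$ and $k_2\in X_2$, and therefore $b'\in X_3$. The neighbours $b,k_5$ of $k_1$ lie in $X_3$ and $X_5$, so $b\in X_3$ and $k_5\in X_5$.

Thus $X_3\subseteq B\cup S$ contains $b$ and $b'$, and hence all of $B$. The connected set $X_0\cup X_5$ therefore lies in $A\cup S\cup\{k_5\}$, where $a'$ is the only neighbour of $k_5$. Removing $k_5$ leaves a connected set that contains $a$ and $a'$. By Lemma 20, $\varphi$ is satisfiable. ∎

## 9 Conclusions

Unless P = NP, the smallest forest $H$ for which $H$-Induced Minor is NP-complete has exactly eleven vertices, and the smallest such graph has six or seven. Deciding between six and seven is the main open problem. Showing that the answer is seven would require an algorithm for $K_{3,3}$, a case already raised in [4].

Our hard tree is not a caterpillar, and the graph $G_\varphi$ is built from chains that contain large caterpillars as induced minors. Is $H$-Induced Minor polynomial-time solvable for every caterpillar $H$?

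Finally, the exponents of our algorithms are large, partly because we use Ramsey's theorem. It would be useful to have an algorithm with a small exponent, even for double stars.
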